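\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The sharp range of the dependent wild bootstrap for debiased and thresholded ridge regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a high dimensional linear model with dependent, non-stationary and heteroskedastic errors. Zhang and Politis proved that the dependent wild bootstrap for the debiased and thresholded ridge estimator is consistent for a bounded number $p_1$ of linear combinations. This paper allows any $p_1$ and finds the sharp exponents for consistency. Suppose there are $s=n^\sigma$ large coefficients, the leverage is of order $s/n$, $\min(\log 2p_1,\sqrt s)=n^\ell$, the bandwidth is $n^\kappa$, and the smallest singular value of the design is $n^\eta$. Then the bootstrap is consistent if
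\[
\sigma<1-2/m,\qquad 2\ell+\sigma<1,\qquad \ell+\kappa+\sigma<2\eta,\qquad \ell<\kappa\min(\alpha_\epsilon,\nu).
\]
Here $m\geq6$ counts the moments of the errors, $\alpha_\epsilon\geq1$ is their dependence exponent, and $\nu$ is the order of the kernel. If any one of the four inequalities is reversed, there is a model in which the bootstrap fails.
\end{abstract}

\section{Introduction}
Regression errors are often correlated and heteroskedastic. In fixed dimension, kernel covariance estimators (Andrews \cite{And}) and the dependent wild bootstrap (Shao \cite{Shao}) give valid inference for such errors. In growing dimension, Shao and Deng \cite{SD} thresholded the ridge estimator, and Zhang and Politis \cite{ZP22} added a debiasing step.

Zhang and Politis \cite{ZP} combined these tools. They constructed a simultaneous confidence region for $M\beta$ in the model $y=X\beta+\epsilon$, with non-stationary errors that are weakly dependent in the sense of Wu \cite{Wu}. Their theorem requires the number $p_1$ of rows of $M$ to be bounded. It also requires $s=o(n^{\eta-1/m})$ large coefficients, normalized weights smaller than $n^{-1/4}$, and a bandwidth $O(n^{\eta/2-3/(2m)})$. Comparisons below refer to the October 2021 text of \cite{ZP}; the hypotheses of the journal version have not been compared line by line.

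Gaussian approximation in growing dimension has advanced considerably. For independent summands, see Chernozhukov et al. \cite{CCK13,CCKK} on rectangles, and Fang and Koike \cite{FK} and Zhilova \cite{Zhi} on convex sets. For time series, Zhang and Wu \cite{ZW} and Chang et al. \cite{CCW} treated maxima. Jirak et al. \cite{JPW} reached the optimal rate over rectangles for stationary processes, using moments whose order grows with the dimension and the sample size. Closest to the present setting, Liu et al. \cite{LYZ} treated convex sets for non-stationary series. Their approximation reaches dimension $n^{2/5-c}$ when the moments are high and the memory is short, and they also justify a multiplier bootstrap. These results do not determine when the bootstrap of \cite{ZP} works, because that depends jointly on $p_1$, the bandwidth, and the use of fitted residuals.

This paper determines it at the level of exponents. The estimator and the algorithm are unchanged, and the error class contains that of \cite{ZP}. The number $p_1$ enters only through $L=\min(\log2p_1,\sqrt s)$. Four growth conditions imply consistency, and none of them can be relaxed by a power of $n$. For a well conditioned design with balanced leverage, $s\leq n^{1/2-c}$ allows \emph{any} number of linear combinations, and $s\leq n^{1-2/m-c}$ allows polynomially many.

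The proof uses convex test functions. Their Hessians are positive semi-definite, so the errors in the Slepian--Stein interpolation \cite{CCK13} can be dominated by the generator of a small independent noise. The resulting error acts like a dilation of the Gaussian limit. Several ingredients are borrowed: expansions over dependency neighborhoods (Rinott and Rotar \cite{RR}), the stability of a Gaussian density under small shifts (compare Zhai \cite{Zhai}), and the reduction of bootstrap consistency to two replicates (B\"ucher and Kojadinovic \cite{BK}). Three of the counterexamples adapt the random polytope idea of Nazarov \cite{Naz}. The fourth uses a single large error, as in \cite{ZW}.

Section \ref{Prelim} gives notations and assumptions. Section \ref{Cons} presents the Gaussian approximation theorem, and section \ref{Boot} the bootstrap theorem. Section \ref{Opt} shows that the growth conditions are sharp, and section \ref{Concl} concludes. Proofs are in the appendix.

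\section{Preliminaries}\label{Prelim}
The model is $y=X\beta+\epsilon$. The fixed $n\times p$ design $X=(x_{lj})$ has singular values $\lambda_1\geq\dots\geq\lambda_p>0$. The parameter of interest is $\gamma=M\beta$, with $M=(m_{ij})$ of size $p_1\times p$. Everything, including the law of $\epsilon$, may depend on $n$. Write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_m$ for the $L^m$ norm, and $\circ$ for the entrywise product. The letters $c,C$ denote positive constants.

For a ridge parameter $\rho_n\geq0$ and a threshold $b_n>0$, define
\[
A=(X^TX+\rho_nI)^{-2}(X^TX+2\rho_nI)X^T,\qquad \cN=\{j:|\beta_j|>b_n\},\qquad s=|\cN|.
\]
Let $A_\cN$ consist of the rows of $A$ in $\cN$, let $X_\cN$ consist of the columns of $X$ in $\cN$, and let $m_i=(m_{ij})_{j\in\cN}$. Put
\[
\tau_i^2=\frac1n+|A_\cN^Tm_i|^2,\qquad v_i=\frac{A_\cN^Tm_i}{\tau_i},\qquad \mathcal M=\{i:m_i\neq0\}.
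\]
Let the columns of $\Phi\in\R^{n\times s}$ be an orthonormal basis of the row space of $A_\cN$, and let $\phi_l^T$ be the rows of $\Phi$. The growth conditions involve
\[
h=\max_l|\phi_l|^2,\qquad \chi=n/\lambda_p^2,\qquad L=\min(\log2p_1,\sqrt s).
\]
The leverage $h$ does not depend on $M$, and $h\geq s/n$.

The errors have the form $\epsilon_l=g_l(\dots,e_{l-1},e_l)$ with independent $e_j$. Let $\epsilon_{l,j}$ be $\epsilon_l$ with $e_{l-j}$ replaced by an independent copy. Put $\delta_j=\max_l\|\epsilon_l-\epsilon_{l,j}\|_m$ and $\Sigma=(\sigma_{ll'})=\E\epsilon\epsilon^T$.

\medskip\noindent\textbf{Assumptions}

1. $\lambda_1=O(\sqrt n)$ and $\max_l\sum_{j\in\cN}x_{lj}^2=O(s)$.

2. $\E\epsilon_l=0$ and $\Sigma\geq cI$. For constants $m\geq6$ and $\alpha_\epsilon\geq1$, $\max_l\|\epsilon_l\|_m\leq C$ and $\sum_{j\geq J}\delta_j\leq C(1+J)^{-\alpha_\epsilon}$ for all $J\geq0$.

3. $L\rho_n^2|\beta|/\lambda_p^3\to0$ and $p=o((b_n\lambda_p)^m)$. For a constant $c_b\in(0,1)$, $|\beta_j|\leq c_bb_n$ off $\cN$ and $|\beta_j|\geq b_n/c_b$ on $\cN$.

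4. $\mathcal M\neq\emptyset$, $|v_i|\geq c$ for $i\in\mathcal M$, and $L\sqrt n\max_i|\sum_{j\notin\cN}m_{ij}\beta_j|\to0$.

5. The kernel $K\geq0$ is even, integrable, positive definite, and non-increasing on $[0,\infty)$. It satisfies $K(0)=1$ and $1-K(x)\leq C|x|^\nu$ for a constant $\nu\in(0,2]$. The bandwidth $k=k_n$ tends to infinity, and $L\sqrt k\max_l|\sum_{j\notin\cN}x_{lj}\beta_j|\to0$.

6. For some $c>0$ and all large $n$,
\[
\text{(a) }sh^{m/2-1}\leq n^{-c},\qquad\text{(b) }L^2h\leq n^{-c},\qquad\text{(c) }Lk\chi h\leq n^{-c};
\]
and (d) $Lk^{-\min(\alpha_\epsilon,\nu)}\log k\to0$.

\medskip\noindent For bounded $p_1$, the following alternative to assumption 6 does not involve $h$.

6$'$. $p_1=O(1)$, $k\max_i|v_i|_\infty^2=O(n^{-c})$, and $ks=o(\lambda_p^2)$.

\begin{example}
Let $X$ have i.i.d. standard normal entries, with $p/n$ bounded away from $1$ and $s\geq\log n$. With probability tending to one, assumption 1 holds and $\chi=O(1)$. By rotation invariance, the row space of $A_\cN$ is a uniformly distributed subspace for every $\rho_n$. Hence $h=O_p(s/n)$.
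\end{example}

\begin{remark}
Assumptions 1 to 7 of \cite{ZP} imply assumptions 1 to 5 and 6$'$, with $\nu=1$. Indeed, there $\rho_n=o(\lambda_p^2)$ and $|m_i|\geq c$ on $\mathcal M$, which gives $|v_i|\geq c$. Moreover $k\max_i|v_i|_\infty^2=o(n^{-1/4})$ and $ks=o(n^{3\eta/2})$. So the results below contain the Gaussian approximation and bootstrap theorems of \cite{ZP}. Even for bounded $p_1$, the sparsity bound improves from $o(n^{\eta-1/m})$ to $o(n^{2\eta}/k)$, and no rank condition on $M$ remains.
\end{remark}

\section{Consistency and Gaussian approximation theorem}\label{Cons}
The debiased ridge estimator of \cite{ZP22,ZP} is $\widetilde\beta=Ay$. Put $\widehat\cN=\{j:|\widetilde\beta_j|>b_n\}$, $\widehat\beta_j=\widetilde\beta_j\mathbf 1_{j\in\widehat\cN}$, and $\widehat\gamma=M\widehat\beta$. Define $\widehat\tau_i$ as $\tau_i$, with $\widehat\cN$ in place of $\cN$. For $\xi\sim N(0,\Sigma)$, let
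\[
T=\max_{i\leq p_1}\frac{|\widehat\gamma_i-\gamma_i|}{\widehat\tau_i},\qquad H(x)=\Prob\Big(\max_{i\in\mathcal M}|v_i\cdot\xi|\leq x\Big).
\]

\begin{theorem}\label{thmGA}
Suppose assumptions 1 to 4. Then $\Prob(\widehat\cN\neq\cN)\to0$. Suppose also either 6(a) and 6(b), or $p_1=O(1)$ and $\max_i|v_i|_\infty=O(n^{-c})$. Then
\[
\sup_x|\Prob(T\leq x)-H(x)|\to0.
\]
\end{theorem}

\section{Dependent wild bootstrap}\label{Boot}
The quantiles of $H$ are unknown. The following algorithm of \cite{ZP} estimates them. Write $\Prob^*$ for probability conditional on $y$.

\begin{algorithm}\label{alg}
1. Compute $\widehat\beta$ and $\widehat\epsilon=y-X\widehat\beta$.

2. Independently of $y$, draw $W\sim N(0,\bK)$, where $\bK_{ll'}=K((l-l')/k)$. Put $y^*=X\widehat\beta+W\circ\widehat\epsilon$.

3. Compute $\widehat\gamma^*$ and $\widehat\tau_i^*$ from $y^*$, repeating the thresholding. Put $T^*=\max_i|\widehat\gamma_i^*-\widehat\gamma_i|/\widehat\tau_i^*$.

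4. Let $c^*_{1-\alpha}$ be the $1-\alpha$ quantile of $T^*$ under $\Prob^*$. Report the region $\{z:\max_i|\widehat\gamma_i-z_i|/\widehat\tau_i\leq c^*_{1-\alpha}\}$, and reject $M\beta=z$ for $z$ outside it.
\end{algorithm}

\begin{theorem}\label{thmBoot}
Suppose assumptions 1 to 5, and either 6 or 6$'$. Then
\[
\sup_x|\Prob^*(T^*\leq x)-H(x)|=o_p(1),\qquad \Prob(T\leq c^*_{1-\alpha})\to1-\alpha\quad(0<\alpha<1).
\]
\end{theorem}

\section{Optimality of the growth conditions}\label{Opt}
Fix $m$, $\alpha_\epsilon$ and $K$. Suppose $1-K(x)\asymp|x|^\nu$ on $[-1,1]$; the Gaussian kernel has $\nu=2$. Fix $\sigma,\kappa\in(0,1)$, $\ell\in[0,\sigma/2]$ and $\eta\in(0,1/2]$. Let $\mathcal C$ be the class of sequences of models, indexed by an unbounded set of sample sizes, that satisfy assumptions 1 to 5 and
\[
h\leq n^{\sigma-1+o(1)},\qquad L\leq n^{\ell+o(1)},\qquad \lambda_p\geq n^{\eta-o(1)},\qquad k=\lceil n^\kappa\rceil.
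\]
The first bound implies $s\leq n^{\sigma+o(1)}$. So the choice $\ell=\sigma/2$ leaves $p_1$ unrestricted. Call the bootstrap \emph{consistent} if $\sup_x|\Prob^*(T^*\leq x)-\Prob(T\leq x)|=o_p(1)$.

\begin{theorem}\label{thmSharp}
The bootstrap is consistent throughout $\mathcal C$ if
\[
\text{(i) }\sigma<1-\frac2m,\quad\text{(ii) }2\ell+\sigma<1,\quad\text{(iii) }\ell+\kappa+\sigma<2\eta,\quad\text{(iv) }\ell<\kappa\min(\alpha_\epsilon,\nu).
\]
If any of these is strictly reversed, the bootstrap is inconsistent for some member of $\mathcal C$ with $h\asymp s/n$. For (ii), (iii) and (iv), this member can be chosen so that the coverage probability tends to $0$ at every nominal level, or to $1$ at every nominal level.
\end{theorem}

\begin{remark}
1. The four obstructions are a single large error, skewness, the replacement of errors by residuals, and the bias of the kernel.

2. Let $\eta=1/2$ and $\nu\geq1$. Under (ii), every $\kappa\in(\ell,1-\sigma-\ell)$ satisfies (iii) and (iv). With a suitable bandwidth the range is therefore $\sigma<\min(1-2/m,1-2\ell)$. The counterexamples for (i) and (ii) have i.i.d. errors, so dependence does not reduce this range.

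3. In the same case, $k=\lceil n^{1/4}\rceil$ works for all $\sigma<1/2$ with no restriction on $p_1$. For $\sigma>1/2$, no bandwidth exponent does.
\end{remark}

\section{Conclusion}\label{Concl}
The dependent wild bootstrap for the debiased and thresholded ridge estimator does not need a bounded number of linear combinations. Four inequalities describe its range in terms of the sparsity, the number of combinations, the bandwidth and the conditioning of the design, and each is sharp. The cases of equality in theorem \ref{thmSharp} are not decided here, nor are the cases $m<6$ and $\alpha_\epsilon<1$. As in \cite{ZP}, the coefficients are assumed to be separated from the threshold.

\begin{thebibliography}{99}
\bibitem{And} D. W. K. Andrews. Heteroskedasticity and autocorrelation consistent covariance matrix estimation. \emph{Econometrica}, 59:817--858, 1991.
\bibitem{Shao} X. Shao. The dependent wild bootstrap. \emph{J. Amer. Statist. Assoc.}, 105:218--235, 2010.
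\bibitem{SD} J. Shao and X. Deng. Estimation in high-dimensional linear models with deterministic design matrices. \emph{Ann. Statist.}, 40:812--831, 2012.
\bibitem{ZP22} Y. Zhang and D. N. Politis. Ridge regression revisited: debiasing, thresholding and bootstrap. \emph{Ann. Statist.}, 50:1401--1422, 2022.
\bibitem{ZP} Y. Zhang and D. N. Politis. Debiased and threshold ridge regression for linear model with heteroskedastic and dependent error. arXiv:2110.13498, 2021. Journal version: \emph{J. R. Stat. Soc. B}, 85:327--355, 2023.
\bibitem{Wu} W. B. Wu. Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci.}, 102:14150--14154, 2005.
\bibitem{CCK13} V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.}, 41:2786--2819, 2013.
\bibitem{CCKK} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474, 2026.
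\bibitem{FK} X. Fang and Y. Koike. Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. arXiv:2009.00339, 2020.
\bibitem{Zhi} M. Zhilova. Sharp and explicit Berry--Esseen inequalities over convex sets. arXiv:2611.13106, 2026.
\bibitem{ZW} D. Zhang and W. B. Wu. Gaussian approximation for high dimensional time series. \emph{Ann. Statist.}, 45:1895--1919, 2017.
\bibitem{CCW} J. Chang, X. Chen and M. Wu. Central limit theorems for high dimensional dependent data. arXiv:2104.12929, 2021.
\bibitem{JPW} M. Jirak, D. Peer and W. B. Wu. Gaussian approximation for maxima under physical dependence. arXiv:2612.26982, 2026.
\bibitem{LYZ} M. Liu, J. Yang and Z. Zhou. Wasserstein and convex Gaussian approximations for non-stationary time series of diverging dimensionality. arXiv:2506.08723, 2025.
\bibitem{RR} Y. Rinott and V. Rotar. On Edgeworth expansions for dependency-neighborhoods chain structures and Stein's method. \emph{Probab. Theory Related Fields}, 126:528--570, 2003.
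\bibitem{Zhai} A. Zhai. A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate. \emph{Probab. Theory Related Fields}, 170:821--845, 2018.
\bibitem{BK} A. B\"ucher and I. Kojadinovic. A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. \emph{J. Theoret. Probab.}, 32:1145--1165, 2019.
\bibitem{Naz} F. Nazarov. On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. \emph{Lecture Notes in Math.}, 1807:169--187, 2003.
\bibitem{Tropp} J. A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.}, 8:1--230, 2015.
\bibitem{Jan} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{CCK17} V. Chernozhukov, D. Chetverikov and K. Kato. Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.}, 45:2309--2352, 2017.
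\end{thebibliography}

\appendix
\section{Some useful results}
Put $\zeta=\log n$. All dimensions are at most $2n$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-a})$ for every $a$. Write $x\lesssim y$ if for every $a$ there is $C$ with $x\leq C\zeta^Cy+Cn^{-a}$. The variables below have $L^2$ norms bounded by powers of $n$, so w.o.p. bounds may be used inside expectations. Constants depend only on the constants in the hypotheses. The vectors $g\sim N(0,I)$ and $Z_\Gamma\sim N(0,\Gamma)$ are independent of everything else.

Let $d_{l,j}=\E(\epsilon_l|e_{l-j},\dots,e_l)-\E(\epsilon_l|e_{l-j+1},\dots,e_l)$. Then $\epsilon_l=\sum_{j\geq0}d_{l,j}$ and $\|d_{l,j}\|_m\leq\delta_j$. These are reverse martingale differences indexed by $l-j$. As in appendix A of \cite{ZP}, Burkholder's inequality gives
\begin{equation}\label{Burk}
\Big\|\sum_la_ld_{l,j}\Big\|_m\leq C\delta_j|a|,\qquad\|a\cdot\epsilon\|_m\leq C|a|.
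\end{equation}
Orthogonality gives $|\sigma_{l,l+j}|\leq\sum_i\delta_i\delta_{i+j}$. The sum of these bounds over $j\geq J$ is $O((1+J)^{-\alpha_\epsilon})$. Summing over dyadic ranges of $j$, and using assumption 5,
\begin{equation}\label{Bias}
\max_l\sum_{l'}|\sigma_{ll'}|\leq C,\qquad\max_l\sum_{l'}\bK_{ll'}\leq Ck,\qquad\|\Sigma-\Sigma\circ\bK\|\leq Ck^{-\min(\alpha_\epsilon,\nu)}\log k.
\end{equation}

The following known results are used.
\begin{itemize}
\item[(T1)] (\cite{Tropp}, chapters 5 and 6.) For independent vectors with $|y_b|\leq B$, the bound $\|\sum y_by_b^T\|\leq C(\|\sum\E y_by_b^T\|+B^2\zeta^2)$ holds in expectation and w.o.p. If they are centered, then $|\sum y_b|\leq C\zeta^2(B+(\sum\E|y_b|^2)^{1/2})$ w.o.p.
\item[(T2)] (\cite{Tropp}, chapter 4.) A matrix $Z$ with centered jointly normal entries satisfies $\E\|Z\|\leq C\zeta^{1/2}(\|\E ZZ^T\|+\|\E Z^TZ\|)^{1/2}$.
\item[(T3)] (\cite{Jan}, chapter 6.) A polynomial of bounded degree in jointly normal variables is w.o.p. at most $\zeta^C$ times its $L^2$ norm.
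\item[(T4)] (\cite{Naz}; lemma A.1 in \cite{CCK17}.) The maximum of $q\geq2$ centered jointly normal variables with variances at least $c$ falls in an interval of length $t$ with probability at most $Ct\sqrt{\log q}$.
\item[(T5)] (Marcinkiewicz--Zygmund.) Independent centered variables satisfy $\|\sum y_b\|_m^2\leq C\sum\|y_b\|_m^2$.
\end{itemize}
For sequences with a bounded range of dependence, (T1) and (T5) are applied to each residue class.

Fix a seminorm $\mathsf N(y)=\max_i|a_i\cdot y|$ on $\R^d$, $d\leq2s$, given by at most $2p_1$ vectors with $c\leq|a_i|\leq1$. Put $\omega=\E\mathsf N(g)$, so that $c\leq\omega\leq C\sqrt{\log2p_1}$. Define
\[
\varrho(Y,Z)=\sup\{|\E F(Y)-\E F(Z)|:\ F\text{ convex},\ |F(x)-F(y)|\leq\mathsf N(x-y)\}.
\]

\begin{lemma}\label{lemG}
Let $cI\leq\Gamma\leq CI$.

1. $\E\mathsf N(Bg)\leq\|B\|\omega$ for every matrix $B$ with $d$ rows, and $\varrho(Z_\Gamma,Z_{\Gamma'})\leq C\|\Gamma-\Gamma'\|\omega$.

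2. If $\varrho(Y,Z_\Gamma)=o(\omega/L)$ and $T'=\mathsf N(Y)+o_p(\omega/L)$, then $\sup_x|\Prob(T'\leq x)-\Prob(\mathsf N(Z_\Gamma)\leq x)|\to0$.
\end{lemma}
\begin{proof}
1. Add an independent $N(0,\|B\|^2I-BB^T)$ vector to $Bg$ and use Jensen's inequality. Then take $B=\Gamma^{1/2}-\Gamma'^{1/2}$, whose norm is at most $C\|\Gamma-\Gamma'\|$.

2. Put $F_x=(\mathsf N-x)_+$. The function $(F_x-F_{x+t})/t$ lies between $\mathbf 1_{\mathsf N>x+t}$ and $\mathbf 1_{\mathsf N>x}$. Choose $t=o(\omega/L)$ with $\varrho(Y,Z_\Gamma)=o(t)$ and $T'-\mathsf N(Y)=o_p(t)$. It remains to show $\sup_x\Prob(x<\mathsf N(Z_\Gamma)\leq x+t)\to0$. If $L=\log2p_1$, this follows from (T4).

Let $L=\sqrt s$, and fix a small $\theta>0$. The total variation distance between $Z_\Gamma$ and $(1+u)Z_\Gamma$ is $O(u\sqrt d)$. So for $x\geq\theta\omega$ the probability is $O(t\sqrt d/(\theta\omega))=o(1)$. For smaller $x$ it is at most $\Prob(\mathsf N(Z_\Gamma)\leq2\theta\omega)$. This is $O(\theta\omega)$ by considering one $a_i$. It is also $O(\omega^{-2})$, because $\mathsf N(Z_\Gamma)$ has mean at least $c\omega$ and bounded variance. So it is $O(\theta^{2/3})$. Let $\theta\to0$.
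\end{proof}

Let $\cF$ be the class of convex functions on $\R^d$ with Euclidean Lipschitz constant at most $1$. Let $\cF_\tau=\{\E F(\cdot+\sqrt\tau g):F\in\cF\}$; this class shrinks as $\tau$ grows. Write $\Delta$ for the Laplacian, and
\[
\cD f(x;z)=f(x+z)+f(x-z)-2f(x).
\]
For convex $f$ this is non-negative, even and convex in $z$, and it increases along rays. For smooth convex $f$,
\begin{equation}\label{Conv}
\begin{gathered}
\cD f(x;z_1+\dots+z_j)\leq\sum_{i\leq j}\cD f(x;jz_i),\\
\max\{\cD f(x+y;z),\ |z\cdot(\nabla f(x+y)-\nabla f(x))|\}\leq\cD f(x;2y)+\cD f(x;2z).
\end{gathered}
\end{equation}
To see the second line, put $b(u)=f(x+u)-f(x)-u\cdot\nabla f(x)\geq0$. Both terms on the left are at most $b(y+z)+b(y-z)\leq b(2y)+\frac12(b(2z)+b(-2z))$.

Each $f\in\cF_\tau$ equals $\E f_1(\cdot+tg)$ with $t^2=\tau/2$ and $f_1\in\cF_{\tau/2}$. The matrix $\Xi=\nabla^2f_1(x+tg)$ satisfies $0\leq\Xi\leq t^{-1}I$, and
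\begin{equation}\label{Hess}
\nabla^2f(x)=\E\Xi,\qquad\nabla^3f(x)=t^{-1}\E\,\Xi\otimes g,\qquad\nabla^4f(x)=t^{-2}\E\,\Xi\otimes(gg^T-I).
\end{equation}

\begin{lemma}\label{lemShift}
Let $f\in\cF_\tau$, $\tau\geq1/n$, $|y|\leq C\sqrt\tau/\zeta$, $|z|\leq n^C$, and let $u_1,\dots,u_4$ be unit vectors. Uniformly in $x$,
\begin{gather*}
\cD f(x+y;z)\lesssim\cD f(x;z),\qquad\nabla^2f(x+y)[u_1,u_1]\lesssim\nabla^2f(x)[u_1,u_1],\\
|\nabla^4f(x+y)[u_1,u_2,u_3,u_4]|\lesssim\tau^{-1}\big(\nabla^2f(x)[u_1,u_1]+\nabla^2f(x)[u_2,u_2]\big).
\end{gather*}
In particular, $|y|^{-2}\cD f(x;y)\lesssim|y|^{-2}\nabla^2f(x)[y,y]$.
\end{lemma}
\begin{proof}
For a function $\psi$ with $0\leq\psi\leq n^C$,
\[
\E\psi(x+y+tg)=\E\psi(x+tg)e^{y\cdot g/t-|y|^2/(2t^2)}\lesssim\E\psi(x+tg),
\]
because the exponent is bounded w.o.p. Take $\psi=\cD f_1(\cdot;z)$ and $\psi=\nabla^2f_1[u_1,u_1]$. For the fourth derivative, also use \eqref{Hess} and $|\Xi[u_1,u_2]|\leq\Xi[u_1,u_1]+\Xi[u_2,u_2]$. Taylor's formula gives the last claim.
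\end{proof}

A \emph{$\delta$-generator} is an operator $\cL f(x)=\delta'\Delta f(x)+\int\cD f(x;z)\mu(dz)$, where $\delta'\geq0$, $\mu$ is a finite measure on $\{|z|\leq1/\zeta\}$, and $\delta'+\|\int zz^Td\mu\|\lesssim\delta$. It generates a process $U_t$, the sum of a Brownian motion and a symmetric compound Poisson process. Call $U_1$ a \emph{$\delta$-noise}. Write $Y\approx_\delta Z$ if an independent $\delta$-noise $U$ satisfies
\[
\E F(Y)\leq\E F(Z+U)+C/n,\qquad\E F(Z)\leq\E F(Y+U)+C/n\qquad\text{for all }F\in\cF.
\]
These inequalities persist when an independent vector is added to both sides. A sum of two independent $\delta$-noises is a $\delta$-noise. So two such relations can be chained.

\begin{lemma}\label{lemPath}
Let $\delta,\tau_0\in[1/n,1]$ with $\tau_0\lesssim\delta$, and let $\Gamma\geq cI$.

1. Let $\cL$ be a $\delta$-generator, and let $a\geq0$ satisfy $\int_0^1a\lesssim1$. If $|\frac d{dt}\E f(Y_t)|\leq a(t)(\E\cL f(Y_t)+n^{-2})$ for all $f\in\cF_{\tau_0}$, then $Y_0\approx_\delta Y_1$.

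2. Put $\mathrm{St}(f)=\E[S\cdot\nabla f(S)-\langle\Gamma,\nabla^2f(S)\rangle]$. If $|\mathrm{St}(f)|\lesssim(\delta/\tau)\E\Delta f(S)$ for all $\tau\in[\tau_0,2]$ and $f\in\cF_\tau$, then $S\approx_\delta Z_\Gamma$.

3. If $Y\approx_\delta Z_\Gamma$, then $\varrho(Y,Z_\Gamma)\lesssim\delta\omega$.
\end{lemma}
\begin{proof}
1. Take $F\in\cF$, $f=\E F(\cdot+\sqrt{\tau_0}g)\geq F$, and $u(t)=\int_0^ta$. The function $\E f(\cdot+U_u)$ lies in $\cF_{\tau_0}$, and $\cL$ commutes with convolution. So $\E f(Y_t+U_{u(t)})$ has derivative at least $-a(t)n^{-2}$. This gives one inequality, with noise $\sqrt{\tau_0}g+U_{u(1)}$. Reversing the path gives the other.

2. Take $Y_t=\sqrt{1-t}S+\sqrt tZ_\Gamma$ and $f\in\cF_{\tau_0}$, and assume $c\leq1$. The function $f_t(x)=(1-t)^{-1/2}\E f(\sqrt{1-t}x+\sqrt tZ_\Gamma)$ lies in $\cF_{\tau_0+ct}$. Gaussian integration by parts gives
\[
\frac d{dt}\E f(Y_t)=-\frac{\mathrm{St}(f_t)}{2\sqrt{1-t}},\qquad\E\Delta f_t(S)=\sqrt{1-t}\,\E\Delta f(Y_t).
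\]
Apply part 1 with $\cL=\delta\Delta$ and $a(t)=C\zeta^C((\tau_0+ct)^{-1}+(1-t)^{-1/2})$.

3. Take $F$ as in the definition of $\varrho$, and $f=\E F(\cdot+Z_\Gamma)\in\cF_c$. Write $f=\E F_1(\cdot+\sqrt cg)$, where $F_1$ is an average of translates of $F$. Then $\Delta f(x)=c^{-1/2}\E\,g\cdot\nabla F_1(x+\sqrt cg)\leq C\omega$. By lemma \ref{lemShift}, the generators of $U_t$ and $2U_t$ applied to $f$ are non-negative and $\lesssim\delta\omega$. Hence $\sup_x|\E f(x+\theta U)-f(x)|\lesssim\delta\omega$ for $\theta=1,2$. Now $\E F(Y)\leq\E f(U)+C/n$. With an independent copy $U'$, convexity also gives
\[
\E F(Y)\geq2\E F(Y+U)-\E F(Y+2U)\geq2f(0)-\E f(U'+2U)-C/n.\qedhere
\]
\end{proof}

\section{Proof of theorem \ref{thmGA}}
In the next lemma, $\Phi$ is any deterministic matrix with rows $\phi_l^T$.

\begin{lemma}\label{lemGA}
Suppose assumption 2. Let $\Phi\in\R^{n\times d}$ satisfy $\|\Phi\|\leq C$, $\Gamma=\Phi^T\Sigma\Phi\geq cI$, $\max_l|\phi_l|^2\leq h$, and $dh^{m/2-1}\leq n^{-c_0}$ for a constant $c_0>0$. Then there is a random vector $\overline Y$ with
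\[
\Prob(\overline Y\neq\Phi^T\epsilon)=O(n^{-c_0/2}),\qquad\varrho(\overline Y,Z_\Gamma)\lesssim\sqrt h\,\omega.
\]
\end{lemma}
\begin{proof}
Put $D=n^{-c_0/(2m)}$. The hypotheses give $c/n\leq h\leq D^4$.

\emph{Step 1: dyadic decomposition.} For $i\geq0$ put $J_i=2^i$ and $I_{ib}=((b-1)J_i,bJ_i]\cap\{1,\dots,n\}$. Let $\epsilon_l^{(0)}=d_{l,0}$, and $\epsilon_l^{(i)}=\sum_{J_{i-1}\leq j<J_i}d_{l,j}$ for $i\geq1$. Then
\[
\Phi^T\epsilon=\sum_iJ_i^{-1/2}\sum_bR^\circ_{ib},\qquad R^\circ_{ib}=J_i^{1/2}\sum_{l\in I_{ib}}\phi_l\epsilon_l^{(i)}.
\]
The vector $R^\circ_{ib}$ is centered, and it depends only on the $e_j$ with $(b-2)J_i<j\leq bJ_i$. By \eqref{Burk} and $\alpha_\epsilon\geq1$, the vector $R=R^\circ_{ib}$ satisfies, for all $u$,
\begin{equation}\label{Mom}
\|u\cdot R\|_m\leq CJ_i^{-1/2}|(\Phi u)_{I_{ib}}|,\qquad\||R|\|_m^2\leq CJ_i^{-1}\sum_{l\in I_{ib}}|\phi_l|^2\leq Ch.
\end{equation}
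Truncating and recentering preserve \eqref{Mom}. For $x^2\geq h$, the inequalities of Markov and H\"older and $(m-2)/4\geq1$ give
\begin{equation}\label{Trunc}
\Prob(|R|>x)\leq C(h/x^2)^3,\qquad\|u\cdot R\mathbf 1_{|R|>x}\|_2\leq C(h/x^2)J_i^{-1/2}|(\Phi u)_{I_{ib}}|.
\end{equation}

Let $R_{ib}$ be $R^\circ_{ib}\mathbf 1_{|R^\circ_{ib}|\leq D}$ minus its mean. Put $R_i=\sum_bR_{ib}$ and $Y=\sum_iJ_i^{-1/2}R_i$. Let $\overline Y$ be the same sum without recentering. By \eqref{Mom},
\[
\Prob(\overline Y\neq\Phi^T\epsilon)\leq\sum_{i,b}\Prob(|R^\circ_{ib}|>D)\leq CD^{-m}dh^{m/2-1}\leq Cn^{-c_0/2}.
\]
By \eqref{Trunc} and the Cauchy--Schwarz inequality in $b$, the constant vector $\overline Y-Y$ has length $O(h/D^2)=O(\sqrt h)$. Also, the partial sums $Y_{(I)}=\sum_{i\leq I}J_i^{-1/2}R_i$ satisfy
\begin{equation}\label{CovI}
\|\Cov Y_{(I)}-\Gamma\|\leq C(\sqrt h+1/J_I).
\end{equation}

Steps 2 to 4 prove the following claim. \emph{Let $h^{-1/2}\leq J=J_I\leq2D^2/h$. Let $S=\sum_{i\leq I}c_iR_i$, with $\sum|c_i|\leq C$ and $\Cov S\geq cI$. Then}
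\begin{equation}\label{Claim}
\varrho(S,Z_{\Cov S})\lesssim Jh\,\omega.
\end{equation}

\emph{Step 2: light and heavy parts.} Put $\delta=Jh$, so that $1/J\leq\sqrt h\leq\delta$. For each block $I_{Ib}$, let $V_b$ be the sum of $c_iR_{ib'}\mathbf 1_{|R_{ib'}|>\sqrt\delta}$ over all $i\leq I$ and $I_{ib'}\subset I_{Ib}$. Let $Q_b$ be the corresponding sum of $c_iR_{ib'}\mathbf 1_{|R_{ib'}|\leq\sqrt\delta}$, recentered. Then
\[
S=S'+\sum_b(V_b-\E V_b),\qquad S'=\sum_bQ_b.
\]
Call $b$ \emph{heavy} if one of its at most $2J$ terms has $|R_{ib'}|>\sqrt\delta$. Otherwise $V_b=0$. By \eqref{Trunc}, $b$ is heavy with probability at most $q=CJ^{-2}\leq Ch$. This event, $Q_b$ and $V_b$ are determined by $(\mathbf e_{b-1},\mathbf e_b)$, where $\mathbf e_b=(e_j)_{(b-1)J<j\leq bJ}$.

By (T5), \eqref{Mom} and \eqref{Trunc},
\[
\|u\cdot Q_b\|_m\leq C|(\Phi u)_{I_{Ib}}|,\qquad\|u\cdot V_b\|_2\leq CJ^{-1}|(\Phi u)_{I_{Ib}}|.
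\]
The mean of $u\cdot V_b$ is again bounded by the Cauchy--Schwarz inequality. So $\Gamma'=\Cov S'$ satisfies $\|\Gamma'-\Cov S\|\leq C\delta$, and $\|\sum_b\E V_bV_b^T\|\leq C\delta$.

Apply (T1) for each $i$, to the truncated terms and to the $R_{ib'}$. This gives $|Q_b|\leq B:=C\zeta^2\sqrt\delta$ and $|V_b|\lesssim D$ w.o.p. By (T1) and H\"older's inequality, also w.o.p.
\begin{equation}\label{Op}
\Big\|\sum_bQ_bQ_b^T\Big\|\lesssim1,\qquad\Big\|\sum_bQ_bQ_b^T\mathbf 1_{\{b-1,\ b\text{ or }b+1\text{ is heavy}\}}\Big\|\lesssim q^{2/3}+B^2\lesssim\delta.
\end{equation}
Put $\tau_0=B^2\zeta^2$. Lemma \ref{lemShift} then applies to shifts of length $O(B)$.

\emph{Step 3: $S\approx_\delta S'$.} Let $Y_t=S'+t\sum_b(V_b-\E V_b)$ and $f\in\cF_{\tau_0}$. With independent copies $V_b'$ of $V_b$, define
\[
\mathcal A(a)=\sum_b\E\cD f(Y_t;aV_b),\qquad\mathcal G(a)=\sum_b\E\cD f(Y_t;aV_b').
\]
For given $b$, let a tilde indicate that $\mathbf e_{b-1},\mathbf e_b$ have been resampled. The resampled configuration has the original law. It is independent of $V_b$ and of the event that $b$ is heavy. So
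\[
\frac d{dt}\E f(Y_t)=\sum_b\E\,V_b\cdot(\nabla f(Y_t)-\nabla f(\widetilde Y_t)).
\]
Put $y=\sum_{|b'-b|\leq1}(Q_{b'}+tV_{b'})$. Then $Y_t-y=\widetilde Y_t-\widetilde y$. Insert the gradient at this point and use \eqref{Conv}. The $b$-th integrand is at most
\[
\mathbf 1_{b\text{ heavy}}\big[\cD f(Y_t;2V_b)+\cD f(Y_t;2y)+\cD f(\widetilde Y_t;2V_b)+\cD f(\widetilde Y_t;2\widetilde y)\big]
\]
in absolute value. In the last term, the indicator contributes an independent factor at most $q$. Split $y$ and $\widetilde y$ into their six terms by \eqref{Conv}. Bound the terms containing $Q_{b'}$ or $\widetilde Q_{b'}$ by lemma \ref{lemShift} and \eqref{Op}. The result is
\begin{equation}\label{Der}
\Big|\frac d{dt}\E f(Y_t)\Big|\lesssim\delta\,\E\Delta f(Y_t)+\mathcal A(12)+\mathcal G(12).
\end{equation}

Next compare $\mathcal A$ with $\mathcal G$. Since $q\leq n^{-c}$, there is a constant $r_0$ such that a run of more than $r_0$ consecutive heavy blocks has probability at most $nq^{r_0/2}\leq n^{-10}$. Fix an interval $\mathcal I=[b_1,b_2]$ of at most $r_0$ blocks. Now let the tilde indicate that $\mathbf e_{b_1-1},\dots,\mathbf e_{b_2}$ have been resampled. Only blocks in $\mathcal I^+=[b_1-1,b_2+1]$ change. If $\mathcal I$ is a maximal run of heavy blocks, then $V_{b_1-1}=V_{b_2+1}=0$, and w.o.p.
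\[
\Big|Y_t-\widetilde Y_t-t\sum_{b'\in\mathcal I}V_{b'}+t\sum_{b'\in\mathcal I^+}\widetilde V_{b'}\Big|\leq CB.
\]
On this event, for $b\in\mathcal I$ and a constant $a\geq1$, lemma \ref{lemShift} and \eqref{Conv} give
\[
\cD f(Y_t;aV_b)\lesssim\sum_{b'\in\mathcal I}\cD f(\widetilde Y_t;CaV_{b'})+\mathbf 1_{b\text{ heavy}}\sum_{b'\in\mathcal I^+}\cD f(\widetilde Y_t;Ca\widetilde V_{b'}).
\]
On the right, the variables without a tilde are independent of those with a tilde. Take expectations and sum over $\mathcal I$ and $b$. Each block belongs to a bounded number of these intervals, so
\[
\mathcal A(a)\lesssim\mathcal G(Ca)+q\mathcal A(Ca)+n^{-3}.
\]
Also $\mathcal A(a)=O(n)$ for fixed $a$. A bounded number of iterations therefore gives $\mathcal A(12)\lesssim\mathcal G(a_*)+n^{-3}$ for a constant $a_*\geq12$.

Let $\mu$ be the sum of the laws of $a_*V_b$, restricted to $|z|\leq1/\zeta$. By step 2, the omitted mass is $O(n^{-a})$ for every $a$, and $\cL f=\delta\Delta f+\int\cD f(\cdot;z)\mu(dz)$ is a $\delta$-generator. So \eqref{Der} and lemma \ref{lemPath}.1 give $S\approx_\delta S'$.

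\emph{Step 4: $S'\approx_\delta Z_{\Gamma'}$.} Let $f\in\cF_\tau$ with $\tau\in[\tau_0,2]$. Put $S_{b,j}=\sum_{|b'-b|\leq j}Q_{b'}$ and
\[
\Gamma_b=\E\,Q_b\otimes S_{b,1},\qquad\mathcal T_b=\E\,Q_b\otimes S_{b,1}\otimes(S_{b,2}-\tfrac12S_{b,1}).
\]
The vector $S'-S_{b,j+1}$ is independent of $(Q_{b'})_{|b'-b|\leq j}$. Write $\doteq$ for equality up to Taylor remainders containing $\nabla^4f$. Then
\begin{align*}
\E\,Q_b\cdot\nabla f(S')&=\E\,Q_b\cdot(\nabla f(S')-\nabla f(S'-S_{b,1}))\\
&\doteq\E\langle\Gamma_b,\nabla^2f(S'-S_{b,2})\rangle+\E\langle\mathcal T_b,\nabla^3f(S'-S_{b,3})\rangle\\
&\doteq\E\langle\Gamma_b,\nabla^2f(S')\rangle+\E\langle\mathcal T_b,\nabla^3f(S')\rangle.
\end{align*}
The last line uses $\E\langle\Gamma_b\otimes S_{b,2},\nabla^3f(S'-S_{b,3})\rangle=0$. There are boundedly many remainders, each an average of terms $\E\nabla^4f(S'+y)[z_1,z_2,z_3,z_4]$. Here $y,z_3,z_4$ have length $O(B)$ w.o.p., and $z_1,z_2$ are blocks $Q_{b'}$ with $|b'-b|\leq1$, or independent copies of them. By lemma \ref{lemShift} and \eqref{Op}, the remainders summed over $b$ are $\lesssim(\delta/\tau)\E\Delta f(S')$.

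We have $\sum_b\Gamma_b=\Gamma'$. Expanding $\E(u\cdot Q_b)(u\cdot S')^2$ shows that the symmetrization of $\sum_b\mathcal T_b$ is $\frac12\E S'^{\otimes3}$. This tensor satisfies
\begin{equation}\label{Third}
|\E(w\cdot S')(u\cdot S')^2|\leq C|\Phi w|_\infty|u|^2.
\end{equation}
To prove \eqref{Third}, add the scales $i=0,\dots,I$ of $S'$ one at a time. Adding scale $i$ changes the moment by three mixed third moments. Each has one factor from scale $i$ and two factors from scales at most $i$. Cut all factors into the blocks $I_{ib}$. These pieces are centered and $1$-dependent, so only triples of blocks within distance $2$ contribute. By \eqref{Mom}, (T5) and H\"older's inequality, a triple contributes at most
\[
C|c_i|J_i^{-1/2}|(\Phi w)_{I_{ib_1}}|\,|(\Phi u)_{I_{ib_2}}|\,|(\Phi u)_{I_{ib_3}}|.
\]
Use $|(\Phi w)_{I_{ib_1}}|\leq J_i^{1/2}|\Phi w|_\infty$, and sum over triples and over $i$. This gives \eqref{Third}.

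Since $|\Phi g|_\infty\lesssim\sqrt h$ w.o.p. and $\Xi\geq0$, \eqref{Hess} and \eqref{Third} give $|\langle\E S'^{\otimes3},\nabla^3f(x)\rangle|\lesssim\sqrt{h/\tau}\,\Delta f(x)$. So lemma \ref{lemPath}.2 yields $S'\approx_\delta Z_{\Gamma'}$. Step 3 and lemmas \ref{lemPath}.3 and \ref{lemG}.1 now prove \eqref{Claim}.

\emph{Step 5: summing the scales.} Let $I_0$ be the first index with $J_{I_0}\geq h^{-1/2}$. By \eqref{CovI} and \eqref{Claim}, $\varrho(Y_{(I_0)},Z_\Gamma)\lesssim\sqrt h\,\omega$.

Let $I>I_0$ and $J_I\leq2D^2/h$. Apply \eqref{Claim} to $Y_{(I-1)}+\theta R_I$ for $\theta=0,\pm1$. Their covariances differ by $O(J_I^{-1/2})$. Hence $\varrho(Y_{(I-1)}\pm R_I,Y_{(I-1)})\lesssim(J_Ih+J_I^{-1/2})\omega$. A convex function $\psi$ satisfies $|\psi(\theta)-\psi(0)|\leq\theta\max_\pm|\psi(\pm1)-\psi(0)|$ for $\theta\in[0,1]$. Apply this to $\psi(\theta)=\E F(Y_{(I-1)}+\theta R_I)$ at $\theta=J_I^{-1/2}$:
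\[
\varrho(Y_{(I)},Y_{(I-1)})\lesssim(J_I^{1/2}h+J_I^{-1})\omega.
\]
These bounds sum to $\lesssim\sqrt h\,\omega$.

Finally let $J_I>2D^2/h$. Symmetrize the odd and the even blocks with normal multipliers. Lemma \ref{lemG}.1 and (T1) give
\[
\E\mathsf N(R_I)\leq C\omega\,\E\Big\|\sum_bR_{Ib}R_{Ib}^T\Big\|^{1/2}\leq C\omega(J_I^{-1/2}+D\zeta).
\]
Multiplied by $J_I^{-1/2}$ and summed, these terms are $O(\omega(h/D^2+\zeta\sqrt h))\lesssim\sqrt h\,\omega$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmGA}]
The singular values of $A$ are $\lambda_j(\lambda_j^2+2\rho_n)/(\lambda_j^2+\rho_n)^2$, so $\|A\|\leq1/\lambda_p$. Direct multiplication gives
\begin{equation}\label{Lin}
\widetilde\beta-\beta=A(\epsilon-u_\beta),\qquad u_\beta=\rho_n^2X(X^TX)^{-1}(X^TX+2\rho_nI)^{-1}\beta.
\end{equation}
Here $|u_\beta|\leq\rho_n^2|\beta|/\lambda_p^3=o(1/L)$. By \eqref{Burk} and a union bound, $|\widetilde\beta-\beta|_\infty=O_p(p^{1/m}/\lambda_p)=o_p(b_n)$. With assumption 3, this gives $\Prob(\widehat\cN\neq\cN)\to0$.

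On the event $\widehat\cN=\cN$, assumption 4 and \eqref{Lin} give $T=\max_i|v_i\cdot\epsilon|+o(1/L)$. Define $\mathsf N$ by $a_i=\Phi^Tv_i$, $i\in\mathcal M$. Then $T=\mathsf N(\Phi^T\epsilon)+o_p(1/L)$, and $H$ is the distribution function of $\mathsf N(Z_\Gamma)$ with $\Gamma=\Phi^T\Sigma\Phi$. Under 6(a) and 6(b), lemmas \ref{lemGA} and \ref{lemG}.2 finish the proof.

For bounded $p_1$, choose $\Phi$ differently. Take the right singular vectors of the matrix with rows $v_i^T$ whose singular values are at least $1/\zeta$. Then $d=O(1)$, $|\phi_l|^2\leq p_1\zeta^2\max_i|v_i|_\infty^2$, and $|v_i-\Phi\Phi^Tv_i|\leq1/\zeta$. Replacing $v_i$ by its projection changes $v_i\cdot\epsilon$ and $v_i\cdot\xi$ by $o_p(1)$. The same two lemmas apply.
\end{proof}

\section{Proof of theorem \ref{thmBoot}}
The next lemma treats normal errors. Its bound is linear in $kh$, although the conditional covariance matrix can fluctuate at order $\sqrt{kh}$.

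\begin{lemma}\label{lemBoot}
Let $W\sim N(0,\bK)$ and $x\sim N(0,\Omega)$ be independent, where $\bK$ is any correlation matrix. Let $\|\Phi\|\leq1$, $S=\Phi^T(W\circ x)$, and $\Gamma^*=\Phi^T(\Omega\circ\bK)\Phi\geq cI$. Put $z_l=\sum_j\bK_{lj}x_j\phi_j$. If $\|\Omega\|\max_l\E|z_l|^2\leq\delta$ with $\delta\in[1/n,1]$, then $\varrho(S,Z_{\Gamma^*})\lesssim\delta\omega$.
\end{lemma}
\begin{proof}
Let $f\in\cF_\tau$ with $\tau\geq\delta$. Integrate by parts once in $x$, then twice in $W$:
\[
\mathrm{St}(f)=\E\sum_{l,l'}\Omega_{ll'}(W_lW_{l'}-\bK_{ll'})\nabla^2f(S)[\phi_l,\phi_{l'}]=\E\sum_{l,l'}\Omega_{ll'}\nabla^4f(S)[\phi_l,\phi_{l'},z_l,z_{l'}].
\]
By \eqref{Hess} this equals $(2/\tau)\E\langle\Xi,Q(g)-\E_gQ(g)\rangle$, where $\E_g$ integrates over $g$ only and
\[
Q(g)=\Phi^T\diag(z_l\cdot g)\,\Omega\,\diag(z_l\cdot g)\Phi.
\]
We have $\|Q(g)\|\leq\|\Omega\|\max_l(z_l\cdot g)^2$. By (T3), both $\|Q(g)\|$ and $\|\E_gQ(g)\|$ are $\lesssim\delta$ w.o.p. Since $\Xi\geq0$, it follows that $|\mathrm{St}(f)|\lesssim(\delta/\tau)\E\Delta f(S)$. Apply lemma \ref{lemPath}.
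\end{proof}

\begin{proof}[Proof of theorem \ref{thmBoot}]
Probabilities refer to the joint law of the errors and the multipliers.

\emph{Step 1: reduction to a linear statistic.} This step uses assumptions 1 to 5 and $Lks=O(\lambda_p^2)$. When $\rho_n=0$, it needs only $ks=O(\lambda_p^2)$ in place of the last bound. Put $G=X_\cN A_\cN$. Its rows have squared length $O(s/\lambda_p^2)$. On the event $\widehat\cN=\cN$, the residual vector equals
\[
\check\epsilon=(I-G)\epsilon+r,\qquad r=X_{\cN^c}\beta_{\cN^c}+Gu_\beta,
\]
and $\sqrt k|r|_\infty=o(1/L)$. For any fixed $a$, condition on $W$ or on $\epsilon$ and use \eqref{Burk} and \eqref{Bias}:
\begin{equation}\label{Res}
\|a\cdot(W\circ\epsilon)\|_m\leq C|a|,\qquad\|a\cdot(W\circ(\check\epsilon-\epsilon))\|_m\leq C\sqrt k\,(\sqrt s/\lambda_p+|r|_\infty)|a|.
\end{equation}
With probability tending to one, $|\widehat\beta|\leq2|\beta|$. So $|u_{\widehat\beta}|=o_p(1/L)$. Apply \eqref{Lin} to $y^*$, and \eqref{Res} to the rows of $A$. This gives $|Ay^*-\widehat\beta|_\infty=o_p(b_n)$. Hence the bootstrap also selects $\cN$ with probability tending to one, and
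\begin{equation}\label{Red}
T^*=\max_i|v_i\cdot(W\circ\check\epsilon)|+o_p(1/L).
\end{equation}

\emph{Step 2: bounds for $G$.} Suppose assumption 6, and put $\delta=k\chi h$. Then $L\delta\leq n^{-c}$. Since $A_\cN=A_\cN\Phi\Phi^T$, each column of $A_\cN$ has length at most $\sqrt h/\lambda_p$. Also $s\leq nh$ and $\chi\geq c$. Therefore $\|G\|^2=O(\chi)$, the rows and columns of $G$ have squared length $O(\chi h)$, and its entries are $O(\chi h)$. By \eqref{Bias}, $\Omega=(I-G)\Sigma(I-G)^T$ satisfies
\begin{equation}\label{Om}
\|\Omega\|=O(\chi),\qquad\max_{l,l'}|\Omega_{ll'}-\sigma_{ll'}|=O(\chi h).
\end{equation}
The vector $\Phi^T(W\circ r)$ is normal with covariance at most $Ck|r|_\infty^2I$. So lemma \ref{lemG}.1 and \eqref{Red} give
\[
T^*=\mathsf N(\Psi_W^T\epsilon)+o_p(\omega/L),\qquad\Psi_W=(I-G)^T\diag(W)\Phi.
\]

\emph{Step 3: replacing $\epsilon$ by $\xi$.} Let $W'$ be an independent copy of $W$, giving a second replicate $T^{**}$. Put $\Psi=(\Psi_W,\Psi_{W'})$. On $\R^{2s}$ use the seminorm $\max(\mathsf N(y),\mathsf N(y'))$, whose Gaussian mean lies between $\omega$ and $2\omega$.

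We have $\|(\Phi\Phi^T)\circ\bK\|=O(kh)$. For $Z=G^T\diag(W)\Phi$, the two matrices in (T2) are $G^T((\Phi\Phi^T)\circ\bK)G$ and $\Phi^T((GG^T)\circ\bK)\Phi$. Both have norm $O(\delta)$, so $\E\|Z\|\lesssim\sqrt\delta$. Conditionally on $W'$, the same inequality applies to $\Phi^T\diag(W\circ W')\Phi$, and it gives
\[
\E\|\Phi^T\diag(W\circ W')\Phi\|\lesssim\sqrt{kh}.
\]
The vectors $W+W'$ and $W-W'$ are independent, and $W_l^2-1=\E((W_l+W_l')(W_l-W_l')|W)$. By Jensen's inequality, $\E\|\Phi^T\diag(W)^2\Phi-I\|\lesssim\sqrt{kh}$ as well. Hence $\|\Psi^T\Psi-I\|=o_p(1)$.

Row $l$ of $Z$ has mean squared length $\sum_{j,j'}\bK_{jj'}G_{jl}G_{j'l}\,\phi_j\cdot\phi_{j'}=O(h\delta)$. By (T3), all rows of $\Psi$ have squared length $\lesssim h$ w.o.p. So lemma \ref{lemGA} applies to $\Psi$ conditionally on $(W,W')$, on an event of probability tending to one. Off that event put $\overline Y=\Psi^T\xi$. Averaging over the multipliers gives
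\[
\Prob(\overline Y\neq\Psi^T\epsilon)\to0,\qquad\varrho(\overline Y,\Psi^T\xi)\lesssim\sqrt h\,\omega.
\]

\emph{Step 4: conclusion.} Put $x=(I-G)\xi$. By \eqref{Bias} and \eqref{Om},
\[
\E|z_l|^2\leq h\sum_{j,j'}\bK_{lj}\bK_{lj'}|\Omega_{jj'}|=O(kh),\qquad\|\Gamma^*-\Gamma\|=O(\delta+k^{-\min(\alpha_\epsilon,\nu)}\log k).
\]
Apply lemma \ref{lemBoot} to the vectors $(W,W')$ and $(x,x)$ and the matrix $\diag(\Phi,\Phi)$. The covariance there is $\diag(\Gamma^*,\Gamma^*)$. With lemma \ref{lemG}.1 and 6(b)--(d), this gives $\varrho(\overline Y,Z_{\diag(\Gamma,\Gamma)})=o(\omega/L)$. The same bound holds for the first half of $\overline Y$. By lemma \ref{lemG}.2, uniformly in $t$,
\[
\Prob(T^*\leq t)=H(t)+o(1),\qquad\Prob(T^*\leq t,\ T^{**}\leq t)=H(t)^2+o(1).
\]
The replicates are independent given $y$. Hence $\sup_t\E(\Prob^*(T^*\leq t)-H(t))^2\to0$. Since $H$ is continuous, monotonicity and a finite grid of its quantiles give the first assertion. For every small $\theta>0$, $c^*_{1-\alpha}$ then lies between the $1-\alpha-\theta$ and $1-\alpha+\theta$ quantiles of $H$ with probability tending to one. Theorem \ref{thmGA} gives the second assertion.

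Under assumption 6$'$, \eqref{Res} allows $\check\epsilon$ to be replaced by $\epsilon$ in \eqref{Red}. It also allows $v_i$ to be replaced by the projection used at the end of the proof of theorem \ref{thmGA}. Steps 3 and 4 then apply with that $\Phi$, with $G=0$, and with $\chi$ replaced by $1$.
\end{proof}

\section{Proof of theorem \ref{thmSharp}}
The next lemma constructs a maximum that is concentrated in a very short interval.

\begin{lemma}\label{lemCode}
Let $L_0\to\infty$ divide $q$, with $q\geq L_0^2$. Let $Y_1,\dots,Y_q$ be i.i.d. Each is either standard normal, or a standardized sum of a growing number of i.i.d. variables with a fixed bounded law. Put $\psi(t)=\log\E e^{tY_1}$. There is a set $\mathcal S\subset\{0,1\}^q$ of $e^{O(L_0)}$ vectors, each with $L_0$ ones, with the following properties.

1. $\max_{a\in\mathcal S}a\cdot Y\geq L_0\psi'(1)-\log L_0$ with probability tending to one.

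2. Suppose $\Prob(\mathcal E)\to1$ and $\E e^{\pm a\cdot Y'}\mathbf 1_{\mathcal E}\leq e^{L_0\psi(1)-w}$ for all $a\in\mathcal S$. Then $\max_{a\in\mathcal S}|a\cdot Y'|\leq L_0\psi'(1)-w+3\log L_0$ with probability tending to one.
\end{lemma}
\begin{proof}
Divide the coordinates into $L_0$ equal groups. A random vector $a$ selects one uniform coordinate in each group, independently. Draw $\lceil L_0^2e^{L_0(\psi'(1)-\psi(1))}\rceil$ such vectors. Part 2 holds for every outcome, by Markov's inequality and a union bound.

Put $\varphi(t)=\log\E(e^{ta\cdot Y}|Y)$. By fourth moments and a union bound, the group averages of $e^{Y_b}$, $Y_be^{Y_b}$, $Y_b^2e^{Y_b}$ and $|Y_b|^3e^{Y_b}$ are all within $o_p(1)$ of their means. Expand $\varphi(1)$ and $\varphi'(1)$ in these averages. The linear terms sum to $O_p(L_0/\sqrt q)$ and the remainders to $O_p(L_0^2/q)$. So
\[
\varphi(1)=L_0\psi(1)+O_p(1),\qquad\varphi'(1)=L_0\psi'(1)+O_p(1).
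\]
Given $Y$, tilt the law of $a$ by $e^{a\cdot Y-\varphi(1)}$. Then $a\cdot Y$ is a sum of $L_0$ independent terms, with total mean $\varphi'(1)$. With probability tending to one, their variances are near $1$ and their third absolute moments are bounded. By the Berry--Esseen theorem, $[\varphi'(1),\varphi'(1)+C]$ has tilted probability at least $cL_0^{-1/2}$ for a large constant $C$. Therefore
\[
\Prob(a\cdot Y\geq\varphi'(1)|Y)\geq cL_0^{-1/2}e^{\varphi(1)-\varphi'(1)}.
\]
This bound times the number of draws tends to infinity in probability. So part 1 holds under the joint law of $Y$ and the draws. By Fubini's theorem it holds for some fixed outcome of the draws.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmSharp}]
Conditions (i)--(iv) imply 6(a)--(d). So the first assertion follows from theorems \ref{thmGA} and \ref{thmBoot}.

\emph{The designs.} Let $n$, $s$ and $L_0$ be powers of two. Divide $\{1,\dots,n\}$ into $s$ consecutive cells of length $r=n/s$. Let the columns of $P\in\R^{n\times s}$ be the normalized indicators of the cells. Obtain $P'$ from $P$ by changing the sign on the second half of each cell. Let $\mathsf H$ be an orthogonal matrix with entries $\pm s^{-1/2}$. For $\vartheta\geq0$ put
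\[
X=\sqrt n\Big(P\mathsf H,\ \frac{\vartheta P+P'}{1+\vartheta}\mathsf H\Big).
\]
Take $\rho_n=0$ and $b_n=1/2$. Let $\beta$ consist of $s$ ones followed by $s$ zeros. Then $|x_{lj}|\leq1$, $\lambda_1\asymp\sqrt n$, $\chi\asymp1+\vartheta^2$, $h\asymp s/n$, and
\[
A_\cN=n^{-1/2}\mathsf H^T(P-\vartheta P')^T,\qquad G=P(P-\vartheta P')^T.
\]
Any $v$ in the row space of $A_\cN$ with $c\leq|v|\leq1/2$ can be realized as a weight $v_i$: choose $m_i$ with $A_\cN^Tm_i=v/\sqrt{n(1-|v|^2)}$.

In every example $k\chi/r\to0$. So assumptions 1 and 3 to 5 hold, and step 1 of the proof of theorem \ref{thmBoot} applies. With probability tending to one,
\[
T=\max_i|v_i\cdot\epsilon|,\qquad T^*=\max_i|v_i\cdot(W\circ(I-G)\epsilon)|.
\]
Say that $T$ and $T^*$ are \emph{separated} if, for some constants $x_n$, one of $\Prob(T\leq x_n)$ and $\Prob(T^*\leq x_n)$ tends to $0$ and the other to $1$. Then the bootstrap is inconsistent, and the coverage tends to $0$ at all levels or to $1$ at all levels.

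\emph{Reversal of (iii).} Let the errors be i.i.d. standard normal. For a large constant $C_1$, choose $L_0$, $s$, and $\vartheta\in\{0\}\cup[3,\infty)$ such that
\[
\zeta^4\leq L_0\leq n^{\ell+o(1)},\quad L_0^2\zeta^{C_1}\leq s\leq n^{\sigma+o(1)},\quad\chi=O(n^{1-2\eta}),\quad\delta:=\frac{k\chi}r\asymp\frac{\zeta^2}{L_0}.
\]
This is possible because $2\ell\leq\sigma$. Indeed, up to a bounded factor, the product $L_0s\chi$ can take any value between a power of $\zeta$ and $n^{\ell+\sigma+1-2\eta}$. The required value $\zeta^2n/k$ lies in this range.

Divide the columns of $P-\vartheta P'$ into $q=L_0^2$ equal groups. Let $\Phi$ now consist of the normalized sums of the groups, so that $|\phi_l|^2=O(q/n)$. Use the weights $\Phi a/(2\sqrt{L_0})$, $a\in\mathcal S$. Lemma \ref{lemCode} with $w=0$ gives $2\sqrt{L_0}\,T=L_0+O_p(\log L_0)$. Here
\[
\Omega=(I-G)(I-G)^T=I+(\vartheta^2-1)PP^T+\vartheta(PP'^T+P'P^T),
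\]
which is block diagonal over the cells. Put $\overline k=\sum_{j\in\mathbf Z}K(j/k)\asymp k$. Since $k=o(r)$, the entries of $\bK$ sum to $(1+o(1))r\overline k/2$ within a half cell, and to $o(rk)$ across the two halves. Hence $\Gamma^*=(1+\delta^*)I$, with
\[
\delta^*=\frac{\overline k}r\Big(\vartheta^2-1-\frac{4\vartheta^2}{1+\vartheta^2}+o(1+\vartheta^2)\Big),\qquad|\delta^*|\asymp\delta.
\]
Moreover, $\|\Omega\|\max_l\E|z_l|^2=O(\chi kq/n)=O(\delta q/s)$. For large $C_1$, lemma \ref{lemBoot} therefore has error $o(\omega/L_0)$. By lemma \ref{lemG}.2, the distribution functions of $T^*$ and $\sqrt{1+\delta^*}\,T$ differ by $o(1)$ uniformly. Since $|\delta^*|L_0\asymp\zeta^2$, the statistics $T$ and $T^*$ are separated.

In the remaining cases we may assume $\ell+\kappa+\sigma\leq2\eta\leq1$. Multiply $(\ell,\sigma)$ by a constant slightly below $1$. This shrinks $\mathcal C$, preserves the reversed inequality, and gives $\ell+\kappa+\sigma<1$. Take $\vartheta=0$, so that $G=PP^T$.

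\emph{Reversal of (i).} Take $s\asymp n^\sigma$, and use the columns of $P/2$ as weights. Then $L=O(\zeta)$. Let the errors be i.i.d., each the sum of a standard normal variable and an independent jump. The jump equals $\pm n^{1/m}$ with probability $1/(2n)$ each, and $0$ otherwise. Assumption 2 holds.

With probability tending to $1/e$ there is exactly one jump. Since $n^{1/m}/\sqrt r$ grows as a power of $n$, $\limsup\Prob(T\leq\zeta^2)\leq1-1/e$. With probability tending to $1/e$ there is no jump. Given this event and $W$, each $v_i\cdot(W\circ(I-G)\epsilon)$ is normal with standard deviation at most $|W|_\infty$. So on this event $\Prob^*(T^*\leq\zeta^2)\to1$ in probability, and the bootstrap is inconsistent.

\emph{Reversal of (ii).} Take $q=s\asymp n^\sigma$ and $L_0\asymp n^\ell$, with $L_0^2\leq s$. Let the errors be i.i.d. and bounded, with mean $0$, variance $1$, and third moment $\mu_3>0$. Apply lemma \ref{lemCode} to $Y=P^T\epsilon$, and use the weights $Pa/(2\sqrt{L_0})$. Here
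\[
\psi(1)=\frac12+\frac{\mu_3}{6\sqrt r}+O(1/r).
\]
The coordinate of $Y'=P^T(W\circ(I-G)\epsilon)$ belonging to a cell is $\sum_lu_l\epsilon_l$, summed over that cell. Here $u_l=(W_l-\overline W)/\sqrt r$, and $\overline W$ is the cell average. Within a cell, $\sum W_l$ and $\sum W_l^3$ have second moments $O(rk)$. By (T3), there is an event $\mathcal E$, determined by $W$ and holding w.o.p., on which in every cell
\[
\max_l|u_l|\lesssim r^{-1/2},\qquad\Big|\sum_lu_l^3\Big|\lesssim\sqrt k/r.
\]
Also $\sum u_l^2\leq\sum W_l^2/r$ and $L_0k/r\leq n^{-c}$. Expand the cumulant generating function of $\epsilon_l$ to third order. With $\mathcal I_a$ the union of the cells selected by $a$, this gives
\[
\E e^{\pm a\cdot Y'}\mathbf 1_{\mathcal E}\leq e^{o(1)}\E\exp\Big(\frac1{2r}\sum_{l\in\mathcal I_a}W_l^2\Big)\leq e^{L_0/2+o(1)}.
\]
The last step holds because the submatrix of $\bK/r$ on $\mathcal I_a$ has trace $L_0$ and norm $O(k/r)$. So lemma \ref{lemCode}.2 applies with $w\asymp L_0/\sqrt r$. This is a positive power of $n$, and $T$ and $T^*$ are separated.

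\emph{Reversal of (iv).} Let $\epsilon_l=e_l+c\sum_{j\geq1}j^{-1-\alpha_\epsilon}e_{l-j}$, with standard normal $e_j$ and small $c>0$. Assumption 2 holds, and the autocovariances satisfy $\sigma_j\asymp(1+|j|)^{-1-\alpha_\epsilon}$. Put
\[
\delta=\sum_{j\in\mathbf Z}\sigma_j(1-K(j/k)).
\]
Then $\delta\to0$. The terms $j=1$ and $j\geq k$ show that $\delta\geq ck^{-\min(\alpha_\epsilon,\nu)}$. Take $L_0\asymp\zeta^2/\delta$ and $q=s=L_0^2$. For large $n$, $L_0\leq n^\ell$ and $s\leq n^\sigma$, so $L_0k/r\leq n^{-c}$.

Let $\Phi=P$ and $\Gamma=P^T\Sigma P$. The matrix $P^T(\Sigma-\Sigma\circ\bK)P$ has diagonal entries $\delta-\delta'$ and absolute off-diagonal row sums at most $\delta'$, where
\[
\delta'=\sum_j\sigma_j(1-K(j/k))\min(1,|j|/r).
\]
Splitting at $|j|=\sqrt{kr}$ gives $\delta'\leq\delta\sqrt{k/r}+C(kr)^{-\alpha_\epsilon/2}=o(\delta)$. By \eqref{Om}, $\Gamma^*$ differs from $P^T(\Sigma\circ\bK)P$ by $O(k/r)=o(\delta)$. Hence $\Gamma^*\leq(1-c\delta)\Gamma$.

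Use the weights $cP\Gamma^{-1/2}a/\sqrt{L_0}$, $a\in\mathcal S$, with $c$ small. Apply lemma \ref{lemCode} to the standard normal vector $Y=\Gamma^{-1/2}P^T\epsilon$ and to $Y'=\Gamma^{-1/2}Z_{\Gamma^*}$. Part 2 holds with $w\asymp\delta L_0\asymp\zeta^2$. Lemma \ref{lemBoot} has error $\lesssim(k/r)\omega$. So by lemma \ref{lemG}.2, the distribution functions of $T^*$ and $c\max_a|a\cdot Y'|/\sqrt{L_0}$ differ by $o(1)$ uniformly. Thus $T$ and $T^*$ are separated.
\end{proof}
\end{document}
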